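\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\covol}{\operatorname{covol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}

\begin{document}
\title[Non-vanishing theta constants]{Non-vanishing theta constants of curves with few short geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(X)$ be the number of theta characteristics without sections on a smooth complex curve $X$ of genus $g$. A theorem of Pareschi and Salvati Manni gives $N(X)\ge 3^g$, whereas even for hyperelliptic curves $N(X)$ has order $4^g/\sqrt g$. We prove that for every curve of genus $g\ge2$ and every $L\ge2$
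$$
 N(X)\ge 4^g\exp\bigl(-C(g/L+n_L\log L)\bigr),
$$
where $C$ is an absolute constant and $n_L$ is the number of primitive closed geodesics of hyperbolic length at most $L$.

This determines the exponential growth rate, $N(X)=4^{g-o(g)}$, along every sequence of curves converging to the hyperbolic plane in the sense of Benjamini and Schramm, in particular for compact congruence arithmetic curves. The growth rate for arbitrary sequences of curves is not determined here.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The pattern of vanishing theta constants is one of the oldest discrete invariants of an algebraic curve. A curve $X$ of genus $g$ has $2^{g-1}(2^g+1)$ even theta characteristics, and the theta constant attached to a characteristic $\ka$ is non-zero exactly when $h^0(X,\ka)=0$. On a general curve this holds for all even $\ka$. On special curves many even characteristics acquire sections at once, far more than a count of parameters in $\calM_g$ would allow. The basic problem is to bound from below the number
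$$
 N(X):=\#\{\ka\mid \ka^{\otimes2}\cong K_X,\ h^0(X,\ka)=0\}
$$
of those that do not.

For hyperelliptic curves one has classically $N(X)=\binom{2g+1}{g}$, see \cite{mumford}, and Beauville \cite{beauville} found non-hyperelliptic curves with many vanishing theta constants among the curves with an involution. Lower bounds have been obtained by treating the Jacobian as an arbitrary principally polarized abelian variety. Following work of Marcucci and Pirola \cite{mapi}, and of Auffarth, Pirola and Salvati Manni \cite{apsm}, it was proved by Pareschi and Salvati Manni \cite{pasm} that a theta divisor misses at least $3^g$ points of order dividing two. Hence $N(X)\ge3^g$, and this is the strongest general bound that we know of in the literature. Products of elliptic curves attain it, so an argument valid for all abelian varieties cannot raise the base $3$.

For a curve there is a further source of information. The bosonization formula \cite{abmnv}, \cite{fay} expresses the absolute value of a theta constant through determinants of Laplace operators, and its constant has been computed by Wentworth \cite{we1}, \cite{we2}. We use this formula to show that on a curve with few short geodesics no theta constant is much larger than the quadratic mean of all of them. This forces $4^{g-o(g)}$ of them to be non-zero. Our estimate involves only the number of short geodesics and not their lengths, so it is uniform up to the boundary of $\calM_g$.

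All curves are smooth, connected and projective over the complex numbers. The letter $C$ denotes positive absolute constants, which may change from line to line.

\section{Results and remaining questions}

The hyperelliptic count leads to the following question.

\begin{qu}\label{question}
Does every curve of genus $g$ satisfy $N(X)\ge\binom{2g+1}{g}$? Is it at least true that $N(X)\ge4^{g-o(g)}$?
\end{qu}

We give a curve $X$ of genus $g\ge2$ its metric of curvature $-1$. Let $\calP$ be the set of unoriented primitive closed geodesics, let $\ell_\gamma$ be the length of $\gamma\in\calP$, and let $\sys(X)$ be the least of these lengths. We put
$$
 n_L=n_L(X):=\#\{\gamma\in\calP\mid \ell_\gamma\le L\}.
$$
Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $C$ such that for every curve $X$ of genus $g\ge2$ and every $L\ge2$
$$
 N(X)\ge4^g\exp\Bigl(-C\Bigl(\frac gL+n_L\log L\Bigr)\Bigr).
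$$
\end{thm}

It comes from a statement on the sizes of the theta constants $\theta_\ka$. The ratios of their absolute values do not depend on the choice of a period matrix.

\begin{thm}\label{flat}
With the same notation,
$$
 \max_\ka|\theta_\ka|^2\le\exp\Bigl(C\Bigl(\frac gL+n_L\log L\Bigr)\Bigr)\cdot\frac1{4^g}\sum_\ka|\theta_\ka|^2.
$$
\end{thm}

A sequence of curves {\em converges to the hyperbolic plane}, in the sense of Benjamini and Schramm, if for every $R$ the set of points of injectivity radius at most $R$ has area $o(g)$. For such sequences we answer the second part of question \ref{question}.

\begin{cor}\label{bs}
\begin{itemize}
\item[(i)] Along every sequence of curves converging to the hyperbolic plane, $N(X)=4^{g-o(g)}$.
\item[(ii)] Every curve of genus $g\ge 2$ satisfies $N(X)\ge4^{g-Cg/\sys(X)}$.
\item[(iii)] For every $0<c<4$ there are $L,\de>0$ such that any curve with $N(X)\le c^g$ has at least $\de g$ primitive closed geodesics of length at most $L$.
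\end{itemize}
\end{cor}

No genericity is assumed. The corollary applies to congruence arithmetic curves, to an infinite family of Hurwitz curves, and to random unramified coverings of any fixed curve; see section \ref{sec:examples}.

We do not settle either part of question \ref{question} for all curves, and for the sequences above we obtain the exponential rate but not the binomial bound. The second part cannot follow from an inequality like theorem \ref{flat} alone. Indeed, if $X$ tends to a chain of $g$ elliptic curves, all but $3^g$ of its theta constants tend to zero.

We now indicate the origins of the method. Comparing an average with a pointwise upper bound is the standard first approach to non-vanishing of central values of $L$-functions. The upper bound comes from discarding a positive term in a trace formula, as in the estimates for $\zeta(\frac12+it)$ under the Riemann hypothesis \cite{chso}. The contributions of very short geodesics are those found by Wolpert \cite{wolpert} for degenerations in fixed genus, and our test functions on collars are of the kind used by Burger \cite{burger} and by Buser and Sarnak \cite{busa}. We need one-sided forms of these estimates that are uniform in $g$. The proof rests on three exact cancellations: of the terms linear in $g$, of the terms $1/\ell$, and of the terms $\log\ell$, where $\ell$ runs over the very short lengths.

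\section{The mean square of the theta constants}

Let $\tau=S+iY$ be a period matrix of $X$. The theta characteristics correspond to the pairs $\ep,\de\in\{0,1\}^g$, and
$$
 \theta_\ka=\sum_{u\in\ZZ^g+\ep/2}\exp(\pi i\,u^t\tau u+\pi i\,u^t\de).
$$
We work with the normalized quantities
$$
 t_\ka:=2^{g/2}(\det Y)^{1/2}|\theta_\ka|^2.
$$
For $\alpha\in H^1(X,\RR)$ let $\|\alpha\|$ be the $L^2$-norm of the harmonic representative. This is the least $L^2$-norm of a closed form in the class. In suitable integral coordinates $(b,c)\in\ZZ^g\times\ZZ^g$ on $H^1(X,\ZZ)$ one has
$$
 \|\alpha\|^2=b^tYb+(c+Sb)^tY^{-1}(c+Sb).
$$
We include the proof of the following classical identity in order to fix the powers of $2$.

\begin{lm}\label{mean}
We have $4^{-g}\sum_\ka t_\ka=\rho(X)$, where
$$
 \rho(X):=\sum_{\alpha\in H^1(X,\ZZ)}e^{-2\pi\|\alpha\|^2}.
$$
\end{lm}
\begin{proof}
Expand $|\theta_\ka|^2$ as a sum over pairs $u,v\in\ZZ^g+\ep/2$. Summing over $\de$ retains the pairs with $u-v\in2\ZZ^g$, each with a factor $2^g$. As $\ep$ varies, these are exactly the pairs $u=a/2+b$, $v=a/2-b$ with $a,b\in\ZZ^g$. Thus
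$$
 \sum_\ka|\theta_\ka|^2=2^g\sum_{a,b\in\ZZ^g}\exp\Bigl(2\pi i\,a^tSb-\frac\pi2a^tYa-2\pi b^tYb\Bigr).
$$
Poisson summation in $a$ turns this into $2^g\det(Y/2)^{-1/2}\rho(X)$.
\end{proof}

\section{Determinants of Laplace operators}\label{sec:det}

Given a conformal metric on $X$, let $\Delta$ be the Laplace--Beltrami operator, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. A theta characteristic $\ka$ inherits a metric from $K_X$. We let $\square_\ka=2\bar\partial^*\bar\partial$ act on its sections. This is the square of the Dirac operator on spinors of one chirality, and its kernel is $H^0(X,\ka)$. All determinants are zeta-regularized, and $\det'$ omits the eigenvalue zero.

We use the bosonization formula in degree $g-1$, see \cite{abmnv} and \cite[Ch.~5]{fay}, with the constant determined in \cite{we1}, \cite{we2}.

\begin{thm}[Bosonization]\label{boson}
If $h^0(X,\ka)=0$, then
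$$
 \det\square_\ka\cdot\left(\frac{\det'\Delta}{\area(X)}\right)^{1/2}
 =\Bigl(\sqrt{4\pi}\,e^{6\zeta'(-1)-1/4}\Bigr)^{g-1}(\det Y)^{1/2}|\theta_\ka|^2.
$$
\end{thm}

The references work with the Arakelov metric, but the left-hand side is conformally invariant. Indeed, multiply a metric of curvature $K$ by $e^{2\sigma}$, and put $E=\int(|\nabla\sigma|^2+2K\sigma)$. By the Polyakov formulas, $\log(\det'\Delta/\area(X))$ changes by $-E/12\pi$ and $\log\det\square_\ka$ changes by $E/24\pi$. From now on we use the hyperbolic metric, for which $\area(X)=4\pi(g-1)$.

We need two cases of the Selberg trace formula. The first \cite[Ch.~9]{buser} is
\begin{equation}\label{heat}
 \sum_{j\ge0}e^{-t\lambda_j}=I(t)+\sum_{\gamma\in\calP}G_\gamma(t),
\end{equation}
where
\begin{align*}
 I(t)&=(g-1)\int_\RR e^{-t(r^2+1/4)}\,r\tanh(\pi r)\,dr,\\
 G_\gamma(t)&=\frac{e^{-t/4}}{\sqrt{4\pi t}}\sum_{n\ge1}\frac{\ell_\gamma\,e^{-n^2\ell_\gamma^2/4t}}{\sinh(n\ell_\gamma/2)}.
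\end{align*}
For the second \cite{bost}, \cite{sarnak}, write the eigenvalues of $\square_\ka$ as $r_j^2$ with $r_j\ge0$. Let $k$ be smooth, even and compactly supported, and put $h(r)=\int k(x)e^{irx}dx$. Then
\begin{equation}\label{spin}
 \sum_jh(r_j)=(g-1)\int_\RR h(r)\,r\coth(\pi r)\,dr
 +\sum_{\gamma\in\calP}\sum_{n\ge1}\frac{\ep_\gamma^n\,\ell_\gamma\,k(n\ell_\gamma)}{\sinh(n\ell_\gamma/2)},
\end{equation}
with signs $\ep_\gamma=\pm1$ depending on $\ka$.

The contributions of the first terms of these formulas to the determinants are known \cite{dhph}, \cite{sarnak}. If $\zeta_I(s)$ is the continuation of $\Gamma(s)^{-1}\int_0^\infty I(t)t^{s-1}dt$, then $-\zeta_I'(0)=(g-1)B_0$, where
$$
 B_0=4\zeta'(-1)-\frac12+\log2\pi.
$$
The corresponding constant for $\square_\ka$ is
\begin{equation}\label{Bhalf}
 B_{1/2}=8\int_0^\infty\frac{r\log r}{e^{2\pi r}-1}\,dr=4\zeta'(-1).
\end{equation}
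We remove these contributions by setting
$$
 Z_0:=e^{-(g-1)B_0}\det{}'\Delta,\qquad Z_\ka:=e^{-(g-1)B_{1/2}}\det\square_\ka.
$$
The first cancellation is that no factor exponential in $g$ remains.

\begin{prop}\label{exact}
If $h^0(X,\ka)=0$, then
$$
 t_\ka=Z_\ka\left(\frac{Z_0}{2\pi(g-1)}\right)^{1/2}.
$$
\end{prop}
\begin{proof}
We have $e^{B_{1/2}+B_0/2}=\sqrt{2\pi}\,e^{6\zeta'(-1)-1/4}$. Theorem \ref{boson} therefore becomes
$$
 Z_\ka\left(\frac{Z_0}{4\pi(g-1)}\right)^{1/2}=2^{(g-1)/2}(\det Y)^{1/2}|\theta_\ka|^2=\frac{t_\ka}{\sqrt2}.\qedhere
$$
\end{proof}

\section{The determinant on spinors}

We fix $L\ge2$. Let $\gamma_1,\ldots,\gamma_m$ be the primitive closed geodesics of length at most $1$, and let $\ell_1,\ldots,\ell_m$ be their lengths. Note that $m\le n_L$.

\begin{prop}\label{spinbound}
If $h^0(X,\ka)=0$, then
$$
 \log Z_\ka\le\sum_{i=1}^m\frac{\pi^2}{6\ell_i}+C\Bigl(\frac gL+n_L\Bigr).
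$$
\end{prop}
\begin{proof}
Fix once and for all a smooth even function $k\ge0$ supported in $[-1,1]$, with $\int k=2$ and with Fourier transform $h\ge0$. A multiple of the convolution square of a bump function will do. For $a>0$ put $T(a)=\sum_jh(ar_j)\ge0$. By (\ref{spin}) we have $T(a)=(g-1)A(a)+G(a)$, where
$$
 A(a)=\int_\RR h(ar)\,r\coth(\pi r)\,dr,\qquad
 G(a)=\sum_{\gamma\in\calP}\sum_{n\ge1}\frac{\ep_\gamma^n\,\ell_\gamma\,k(n\ell_\gamma/a)}{a\sinh(n\ell_\gamma/2)}.
$$
Since $r\coth(\pi r)\le|r|+1/\pi$, we have $A(a)\le C/a$ for $a\ge1$. All $r_j$ are positive, so $T$ decreases rapidly at infinity. Hence, for fixed $X$ and $\ka$, the function $G$ is $O(1/a)$ at infinity. It also vanishes near $0$.

We first claim that
\begin{equation}\label{logZ}
 \log Z_\ka=-\int_0^\infty G(a)\,\frac{da}a.
\end{equation}
Let $\zeta_\ka(s)=\sum r_j^{-2s}$ and $M(s)=\int_0^\infty h(a)a^{2s-1}da$. As $h(0)=2$, the function $M$ continues meromorphically with $M(s)=1/s+O(1)$ at $s=0$. For $\operatorname{Re}s>1$ we have
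$$
 M(s)\zeta_\ka(s)=\int_0^\infty T(a)a^{2s-1}da.
$$
Write $r\coth(\pi r)=|r|+2|r|/(e^{2\pi|r|}-1)$. The summand $|r|$ contributes a constant multiple of $a^{-2}$ to $T(a)$, and the rest of $T$ is bounded near $0$. Deleting this multiple of $a^{-2}$ continues the Mellin transform to $0<\operatorname{Re}s<1$. For $0<\operatorname{Re}s<1/2$ we thus get
$$
 \zeta_\ka(s)=4(g-1)\int_0^\infty\frac{r^{1-2s}\,dr}{e^{2\pi r}-1}+\frac1{M(s)}\int_0^\infty G(a)a^{2s-1}da.
$$
Both integrals are holomorphic near $s=0$. Differentiating there and using (\ref{Bhalf}) gives (\ref{logZ}).

We split the integral (\ref{logZ}) at $a=L$. Positivity of $T$ gives $-G(a)\le(g-1)A(a)$, so the range $a\ge L$ contributes at most $Cg/L$. Put $\phi(x)=\int_x^\infty k$. This function decreases from $\phi(0)=1$ to $\phi(1)=0$, and the range $a\le L$ contributes exactly
$$
 -\sum_{\ell_\gamma\le L}\ \sum_{n\ge1}\frac{\ep_\gamma^n\,\phi(n\ell_\gamma/L)}{n\sinh(n\ell_\gamma/2)}.
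$$
The term of a geodesic with $\ell_\gamma>1$ is at most $C$. The term of a geodesic with $\ep_\gamma=1$ is at most $0$.

It remains to treat a geodesic of length $\ell\le1$ with $\ep_\gamma=-1$. Put
$$
 F(x)=\phi(x/L)\frac{x/2}{\sinh(x/2)},\qquad Q(x)=\frac{F(x)-1}x.
$$
The term in question is
$$
 \sum_{n\ge1}(-1)^{n-1}\frac{2F(n\ell)}{n^2\ell}=\frac{\pi^2}{6\ell}+2\sum_{n\ge1}\frac{(-1)^{n-1}}nQ(n\ell).
$$
The function $F$ decreases from $1$ to $0$, and $|F''|\le C$ on $[0,1]$ uniformly in $L\ge2$. Hence $|Q'|\le C$ on $(0,1]$ and $|Q'|\le|F'|+x^{-2}$ on $[1,\infty)$. So $Q$ has total variation at most $C$, and it tends to $0$ at infinity. The partial sums of $\sum(-1)^{n-1}/n$ are bounded, and summation by parts bounds the last series by $C$.
\end{proof}

\section{The determinant on functions}

We recall the collar theorem \cite[Thms.~4.1.1, 4.1.6]{buser}. The geodesics $\gamma_i$ are simple and have pairwise disjoint neighborhoods
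$$
 U_i=[-w_i,w_i]\times\RR/\ZZ,\qquad ds^2=dx^2+\ell_i^2\cosh^2x\,dy^2.
$$
Here $\sinh w_i=1/\sinh(\ell_i/2)$, or equivalently $w_i=\log\coth(\ell_i/4)$. Let $p+1$ be the number of components of $X\setminus\bigcup\gamma_i$, so that $0\le p\le m$. We abbreviate $G_i=G_{\gamma_i}$.

Positivity of the heat trace alone would leave an error proportional to $\sum\log(1/\ell_i)$. The next lemma removes it.

\begin{lm}\label{collar}
For $t\ge1$ we have
$$
 \sum_{j\ge1}e^{-t\lambda_j}\ge\sum_{j=1}^pe^{-t\lambda_j}+\sum_{i=1}^mG_i(t)-Cm\sqrt t\,e^{-t/4}.
$$
\end{lm}
\begin{proof}
We may assume $m\ge1$. Consider the Dirichlet problem on one collar, for functions of $x$ only, and drop the index $i$. Multiplication by $\sqrt{\cosh x}$ turns $\Delta$ into the operator
$$
 H=-\frac{d^2}{dx^2}+\frac14+\frac1{4\cosh^2x}
$$
on $L^2([-w,w])$. In particular its eigenvalues are at least $1/4$. The functions $u_n=w^{-1/2}\sin(\pi n(x+w)/2w)$, $n\ge1$, form an orthonormal basis, and
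$$
 \langle Hu_n,u_n\rangle\le\frac14+\frac{\pi^2n^2}{4w^2}+\frac1{2w}.
$$
Applying Jensen's inequality to each $u_n$ we obtain
$$
 \operatorname{Tr}e^{-tH}\ge e^{-t/4}e^{-t/2w}\Bigl(\frac w{\sqrt{\pi t}}-1\Bigr)
 \ge e^{-t/4}\Bigl(\frac w{\sqrt{\pi t}}-C\sqrt t\Bigr).
$$
On the other hand
$$
 \sum_{n\ge1}\frac\ell{\sinh(n\ell/2)}\le2+\int_\ell^\infty\frac{dx}{\sinh(x/2)}=2+2w,
$$
so that $G_i(t)\le e^{-t/4}(w+1)/\sqrt{\pi t}$. Therefore
\begin{equation}\label{onecollar}
 \operatorname{Tr}e^{-tH}\ge G_i(t)-C\sqrt t\,e^{-t/4}.
\end{equation}

Let $\mu_0\le\mu_1\le\cdots$ be the eigenvalues of these operators for all $m$ collars together. The collars are disjoint, so the min-max principle gives $\lambda_j\le\mu_j$ for every $j\ge0$. Hence
$$
 \sum_{j>p}e^{-t\lambda_j}\ge\sum_{j\ge0}e^{-t\mu_j}-(p+1)e^{-t/4}.
$$
The lemma follows from (\ref{onecollar}) and $p+1\le2m$.
\end{proof}

\begin{prop}\label{scalarbound}
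We have
$$
 \log Z_0\le\sum_{j=1}^p\log\lambda_j-\sum_{i=1}^m\Bigl(\frac{\pi^2}{3\ell_i}+\log\ell_i\Bigr)
 +C\Bigl(\frac gL+(m+1)\log L\Bigr).
$$
\end{prop}
\begin{proof}
Let $\gamma_E$ be Euler's constant, and put $G_\calP=\sum_{\gamma\in\calP}G_\gamma$. By (\ref{heat}), the zeta function of $\Delta$ minus $\zeta_I(s)$ is equal to
$$
 -\frac{L^s}{\Gamma(s+1)}+\frac1{\Gamma(s)}\left(\int_0^LG_\calP(t)t^{s-1}dt+\int_L^\infty(G_\calP(t)-1)t^{s-1}dt\right).
$$
Differentiating at $s=0$ and using (\ref{heat}) again, we find
$$
 \log Z_0=\gamma_E+\log L-\int_0^LG_\calP(t)\frac{dt}t
 +\int_L^\infty\Bigl(I(t)-\sum_{j\ge1}e^{-t\lambda_j}\Bigr)\frac{dt}t.
$$
In the first integral we use $G_\calP\ge\sum_iG_i$. In the second we use lemma \ref{collar}, the bound $I(t)\le g/t$, and the inequality
$$
 -\int_L^\infty e^{-t\lambda}\frac{dt}t=\gamma_E+\log(L\lambda)-\int_0^{L\lambda}\frac{1-e^{-x}}x\,dx\le\gamma_E+\log(L\lambda),
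$$
which holds for all $\lambda>0$. This yields
$$
 \log Z_0\le(p+1)(\gamma_E+\log L)+\sum_{j=1}^p\log\lambda_j-\sum_{i=1}^m\int_0^\infty G_i(t)\frac{dt}t+\frac gL+Cm.
$$
Finally, $\int_0^\infty(4\pi t)^{-1/2}e^{-t/4-x^2/4t}\,dt/t=e^{-x/2}/x$ for $x>0$. Hence
\begin{align*}
 \int_0^\infty G_i(t)\frac{dt}t&=\sum_{n\ge1}\frac2{n(e^{n\ell_i}-1)}=-2\log\prod_{n\ge1}(1-e^{-n\ell_i})\\
 &=\frac{\pi^2}{3\ell_i}+\log\ell_i+O(1).
\end{align*}
The last step is the transformation law of Dedekind's $\eta$-function, and the error is uniform for $\ell_i\le1$.
\end{proof}

\section{The dual graph of the short geodesics}

The terms $1/\ell_i$ in propositions \ref{spinbound} and \ref{scalarbound} cancel in $Z_\ka Z_0^{1/2}$. We now show that the terms $\log\ell_i$ are absorbed, partly by the small eigenvalues and partly by the short vectors of the period lattice.

\begin{prop}\label{graph}
We have
$$
 \prod_{j=1}^p\lambda_j\le8^m\,\rho(X)^2\prod_{i=1}^m\ell_i.
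$$
\end{prop}
\begin{proof}
For $m=0$ this says $\rho(X)\ge1$, so let $m\ge1$. As $\ell_i\le1$, we have $w_i>1.4$. Let $U_i'\subset U_i$ be given by $|x|\le w_i-1$. Let $f_i$ be the harmonic function of $x$ on $U_i'$ with boundary values $0$ and $1$. Its energy is
$$
 c_i:=\int_{U_i'}|df_i|^2=\ell_i\left(\int_{1-w_i}^{w_i-1}\frac{dx}{\cosh x}\right)^{-1}\le2\ell_i.
$$
Let $V$ be the set of the $p+1$ components of $X\setminus\bigcup U_i'$. Each of them contains a strip of width $1$ from some collar, and so has area at least
$$
 \ell_i\bigl(\sinh w_i-\sinh(w_i-1)\bigr)\ge(1-e^{-1})\frac{\ell_i}{\sinh(\ell_i/2)}>1.
$$

Consider the connected graph with vertex set $V$ and edges $U_i'$, oriented by $x$. We give its space $\RR^m$ of $1$-cochains the norm $|\xi|^2=\sum c_i\xi_i^2$. The coboundary map $\de$ identifies $\ZZ^V/\ZZ$ with a primitive sublattice $B\subset\ZZ^m$ of rank $p$.

We first bound the eigenvalues. For $a\in\RR^V$ let $u_a$ be the continuous function equal to $a_v$ on the component $v$ and affine in $f_i$ on $U_i'$. Then
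$$
 \int_X|du_a|^2=|\de a|^2,\qquad
 \min_{b\in\RR}\int_X(u_a-b)^2\ge\min_{b\in\RR}\sum_{v\in V}(a_v-b)^2.
$$
On the lattice $\ZZ^V/\ZZ$, the quadratic form $|\de a|^2$ has determinant $\covol(B)^2$, and the last quadratic form has determinant $1/(p+1)$. The min-max principle for functions modulo constants now gives
\begin{equation}\label{eigen}
 \prod_{j=1}^p\lambda_j\le(p+1)\covol(B)^2.
\end{equation}

Next we bound the periods. For $\xi\in\RR^m$ consider the form $\sum\xi_i\,df_i$, extended by zero outside the $U_i'$. It is a closed $L^2$-form of norm $|\xi|$, and it has integral periods if $\xi\in\ZZ^m$. It is exact precisely when $\xi$ is a coboundary, because every cycle of the graph comes from a loop in $X$. We obtain an embedding of $\ZZ^m/B$ onto a sublattice $\Lambda\subset H^1(X,\ZZ)$ of rank $m-p$. Its real linear extension does not increase the quotient norm. Thus
\begin{equation}\label{periods}
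 \covol(\Lambda)^2\covol(B)^2\le\prod_{i=1}^mc_i\le2^m\prod_{i=1}^m\ell_i.
\end{equation}
Poisson summation on $\Lambda$, keeping only the term of the zero vector, gives
\begin{equation}\label{mass}
 \rho(X)\ge\sum_{\alpha\in\Lambda}e^{-2\pi\|\alpha\|^2}\ge\frac{2^{-(m-p)/2}}{\covol(\Lambda)}.
\end{equation}
Since $p+1\le2^m$, the proposition follows from (\ref{eigen}), (\ref{periods}) and (\ref{mass}).
\end{proof}

\begin{proof}[Proof of theorem \ref{flat}]
Suppose that $\theta_\ka\ne0$. Propositions \ref{exact}, \ref{spinbound} and \ref{scalarbound} give
$$
 \log t_\ka\le\frac12\sum_{j=1}^p\log\lambda_j-\frac12\sum_{i=1}^m\log\ell_i+C\Bigl(\frac gL+(n_L+1)\log L\Bigr).
$$
By proposition \ref{graph} the first two terms together are at most $\log\rho(X)+Cm$.

We may replace $n_L+1$ by $n_L$ after enlarging $C$. This is clear if $n_L\ge1$. If $n_L=0$, then $X$ contains an embedded disc of radius $L/2$. Comparing areas gives $L\le2\log(4g-2)$, and so $\log L\le Cg/L$.

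We have shown that $t_\ka\le\rho(X)\exp(C(g/L+n_L\log L))$ for every $\ka$. By lemma \ref{mean} this is the assertion.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The sum $\sum_\ka|\theta_\ka|^2$ is positive by lemma \ref{mean}, and it is at most $N(X)\max_\ka|\theta_\ka|^2$. Now apply theorem \ref{flat}.
\end{proof}

\section{A check of the constant: genus 0 and 1}

An error in theorem \ref{boson} by a factor exponential in $g$ would affect the result, and conventions for the Laplacians vary. The logarithm of the bosonization constant is an affine function of $g$, and this property is unaffected by rescaling either Laplacian. The normalization can therefore be checked in two genera.

On the unit sphere $\det'\Delta=e^{1/2-4\zeta'(-1)}$. The eigenvalues of $\square_\ka$ are $n^2$, with multiplicity $2n$ for $n\ge1$. Its zeta function is thus $2\zeta(2s-1)$, and $\det\square_\ka=e^{-4\zeta'(-1)}$. The left-hand side in theorem \ref{boson} equals $e^{1/4-6\zeta'(-1)}/\sqrt{4\pi}$, as required.

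On a flat torus the Kronecker limit formulas give
$$
 \frac{\det'\Delta}{\area(X)}=Y|\eta(\tau)|^4,\qquad\det\square_\ka=\left|\frac{\theta_\ka}{\eta(\tau)}\right|^2.
$$
The left-hand side equals $Y^{1/2}|\theta_\ka|^2$, again as required.

\section{Coverings and arithmetic curves}\label{sec:examples}

\begin{proof}[Proof of corollary \ref{bs}]
For (ii), take $L=\sys(X)/2$ in theorem \ref{main} if $\sys(X)\ge4$. Otherwise use $N(X)\ge1$. For (iii), choose first $L$ and then $\de$ so that $C(1/L+\de\log L)<\log(4/c)$.

Since $N(X)\le4^g$, part (i) follows from (iii) once we know that $n_L=o(g)$ for each fixed $L$. The collars $U_i$ are disjoint, have area at least $1$, and consist of points of injectivity radius at most $C$. Hence $m=o(g)$.

Every other primitive closed geodesic meets the complement of the collars, where the injectivity radius is at least $1/2$. Let $P$ be a maximal $1$-separated subset of the set of points of this complement with injectivity radius at most $L/2$. The discs of radius $1/2$ about the points of $P$ are embedded and disjoint. They consist of points of injectivity radius at most $(L+1)/2$, so $\#P=o(g)$. Each of the remaining geodesics of length at most $L$ is freely homotopic to a loop of length at most $L+2$ based at a point of $P$. Comparing areas in the universal cover bounds the number of classes of such loops at each point in terms of $L$ alone. Thus $n_L=o(g)$.
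\end{proof}

We conclude with some families to which the corollary applies.

\begin{cor}
\begin{itemize}
\item[(i)] If $X$ runs over the compact quotients of the upper half-plane by torsion-free congruence arithmetic groups, then $N(X)=4^{g-o(g)}$ as $g\to\infty$.
\item[(ii)] If $X$ runs over the quotients by the torsion-free principal congruence subgroups of a fixed cocompact arithmetic Fuchsian group, then $N(X)\ge4^{g-O(g/\log g)}$. This includes the Hurwitz curves defined by the principal congruence subgroups of the $(2,3,7)$ triangle group.
\item[(iii)] Fix any curve $X_0$ of genus at least $2$ and any $0<c<4$. Let $X$ be the covering given by a uniformly random transitive homomorphism $\pi_1(X_0)\to S_d$. Then $N(X)>c^g$ with probability tending to $1$ as $d\to\infty$.
\end{itemize}
\end{cor}
\begin{proof}
The curves in (i) converge to the hyperbolic plane by the theorem of Fr\k{a}czyk \cite{fraczyk}. The curves in (ii) satisfy $\sys(X)\ge\frac43\log g-O(1)$ by \cite{busa}, \cite{ksv}.

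For (iii), Magee and Puder \cite{mapu} proved that a fixed non-trivial element of $\pi_1(X_0)$ has a bounded expected number of fixed points under a random homomorphism to $S_d$. Such a homomorphism is transitive with probability tending to $1$ by \cite{lish}. A closed geodesic of length at most $L$ on $X$ is a lift of one of finitely many closed geodesics on $X_0$, and the closed lifts are counted by fixed points. So the expectation of $n_L(X)$ is bounded for each $L$. We conclude by Markov's inequality and corollary \ref{bs}(iii).
\end{proof}

\end{document}
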